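# A short proof of the classification of compact QCH Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Jelonek's classification of compact, simply connected Kähler manifolds of quasi-constant holomorphic sectional curvature. The metric is read off from explicit Jacobi fields, and the classification of special Kähler–Ricci potentials is not needed.

*MS Classification:* 53C55, 53C25. *Key words and phrases:* Kähler manifold, quasi-constant holomorphic sectional curvature, Killing vector field, Jacobi field.

## 0. Introduction

Our purpose is to give a short, self-contained proof of the main theorem of [J-1]. Let $(M,g,J)$ be a connected Kähler manifold of dimension $2n\ge 6$. Let $\mathcal D$ be a $J$-invariant distribution of real rank 2 on $M$, and put $\mathcal E=\mathcal D^\perp$. We write $X=X_{\mathcal D}+X_{\mathcal E}$ for the corresponding decomposition of a vector. Following Ganchev and Mihova [G-M], one calls $M$ a *QCH Kähler manifold* if, for unit $X\in T_xM$, the number $R(X,JX,JX,X)$ is determined by $x$ and $|X_{\mathcal D}|$. This quartic form is then even in $X_{\mathcal D}$ and in $X_{\mathcal E}$ and depends only on their lengths, so
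$$R(X,JX,JX,X)=a|X|^4+b|X|^2|X_{\mathcal D}|^2+c|X_{\mathcal D}|^4 \tag{0.1}$$
with $a,b,c\in C^\infty(M)$. For a local section $Y$ of $\mathcal D$, let $\operatorname{div}_{\mathcal E}Y$ be the trace of the map $X\mapsto(\nabla_XY)_{\mathcal E}$ on $\mathcal E$. Taking $|Y|=1$, put
$$\kappa=\sqrt{(\operatorname{div}_{\mathcal E}Y)^2+(\operatorname{div}_{\mathcal E}JY)^2},\qquad U=\{\kappa\neq0\},\qquad B=\{x\in U: b(x)=0\}.$$
Jelonek proved that a compact, simply connected QCH Kähler manifold with $U\ne\emptyset$ and $\operatorname{int}B=\emptyset$ is a $\mathbb{CP}^1$-bundle over $\mathbb{CP}^{n-1}$ with a metric of Calabi type ([J-1], Theorem 9.2). For analytic metrics the condition on $B$ can be omitted if one also allows $\mathbb{CP}^n$ ([J-1], Theorem 9.3). These results are Theorems 6.1 and 6.2 below.

The proof in [J-1] starts from the local theory of [G-M]. It builds local Killing fields on $U$, continues them across the zeros of $\kappa$, and glues them by a Čech argument. It then applies the classification of special Kähler–Ricci potentials by Derdziński and Maschler [D-M], and computes the curvature of the resulting metrics to identify the base. The later paper [J-2] on homothetic foliations also rests on [D-M]. General structure theorems for related classes of metrics are given in [A-C-G-T] and [N-O]. Our proof uses none of these results.

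First we show that the smooth vector field $\zeta$ representing $\operatorname{div}_{\mathcal E}$ satisfies one first order equation. Since we never divide by $\kappa$, this gives a Killing field on all of $M$ at once. Next we solve the Jacobi equation along the geodesics normal to a component $N$ of its zero set. The solutions give the metric, the boundary conditions and the bundle structure. The base is $N$ itself, which is totally geodesic, so its curvature is already known.

Several ingredients are taken from earlier work. Lemma 2.1 is a part of the integrability conditions in [G-M], and we reprove it by their method. The field $2\zeta$ is dual to the Lee form of a homothetic foliation, whose relation to a Killing field appears in [Ch-N], [J-2] and [N-O]. The idea of using the normal exponential map of a critical manifold comes from [D-M] (see also [D-P]). Our contribution is the short route through these ideas in Sections 3 and 5.

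## 1. The vector field $\zeta$

We regard $TM$ as a complex vector bundle in which $i$ acts as $J$, with the parallel Hermitian product
$$\langle X,Y\rangle=g(X,Y)+i\,g(X,JY).$$
This product is complex linear in $X$. Let $X'$ denote the $(1,0)$-part of $X$. Then $X\mapsto X'$ is a parallel complex isomorphism $TM\to T^{1,0}M$, and $\langle X,Y\rangle=2g(X',\overline{Y'})$. The Kähler form is $\Omega(X,Y)=g(JX,Y)$. Our curvature conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,W)=g(R(X,Y)Z,W)$.

The operator $\operatorname{div}_{\mathcal E}$ is linear over functions on $\Gamma(\mathcal D)$. Hence there is a unique smooth section $\zeta$ of $\mathcal D$, defined on the whole of $M$, such that
$$\operatorname{div}_{\mathcal E}Y=2(n-1)\,g(Y,\zeta),\qquad Y\in\Gamma(\mathcal D). \tag{1.1}$$
Thus $\kappa=2(n-1)|\zeta|$ and $U=\{\zeta\ne0\}$.

We shall use the following textbook facts.

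**(A)** A curvature tensor of Kähler type is determined by its holomorphic sectional curvature ([K-N], Ch. IX, Proposition 7.1).

**(B)** If the holomorphic sectional curvature of a connected Kähler manifold of complex dimension $m\ge2$ depends only on the point, then it is constant. If the manifold is also compact and simply connected, it is $\mathbb{CP}^m$ with a multiple of the Fubini–Study metric ([K-N], Ch. IX, Theorems 7.5, 7.8, 7.9).

**(C)** A Killing field $K$ restricts to a Jacobi field along every geodesic. If the manifold is connected and $K\not\equiv0$, then $\nabla K\ne0$ at every zero of $K$. Each component of the zero set is a closed, totally geodesic submanifold with tangent spaces $\ker\nabla K$ ([K], Ch. II).

**(D)** A continuous map of complex manifolds which is holomorphic outside a complex hypersurface is holomorphic. A holomorphic homeomorphism is biholomorphic ([G-H], Ch. 0).

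## 2. Two consequences of the curvature condition

Let $e_0,\dots,e_{n-1}$ be a local frame of $T^{1,0}M$ with $g(e_\alpha,\bar e_\beta)=\delta_{\alpha\beta}$ and $e_0\in\mathcal D^{1,0}$. Greek indices run from $0$ to $n-1$ and Latin indices from $1$ to $n-1$. Repeated indices are not summed. Put $q(X,Y)=g(X_{\mathcal D},Y)$, so that $q_{0\bar0}=1$ and all other $q_{\alpha\bar\beta}$ vanish. Since $R(X,JX,JX,X)=4R(X',\overline{X'},X',\overline{X'})$, formula (0.1) and (A) give
$$
\begin{aligned}
R_{\alpha\bar\beta\gamma\bar\delta}={}&\tfrac a2\,(g_{\alpha\bar\beta}g_{\gamma\bar\delta}+g_{\alpha\bar\delta}g_{\gamma\bar\beta})+c\,q_{\alpha\bar\beta}q_{\gamma\bar\delta}\\
&+\tfrac b4\,(g_{\alpha\bar\beta}q_{\gamma\bar\delta}+q_{\alpha\bar\beta}g_{\gamma\bar\delta}+g_{\alpha\bar\delta}q_{\gamma\bar\beta}+q_{\alpha\bar\delta}g_{\gamma\bar\beta}).
\end{aligned}\tag{2.1}
$$
Put $\mu=(2a+b)/8$. Then $R_{\alpha\bar\beta0\bar j}=2\mu\, g_{\alpha\bar j}\,g_{0\bar\beta}$, which means that
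$$(R(X,Z)Y)_{\mathcal E}=\mu\big(\langle Y,Z\rangle X_{\mathcal E}-\langle Y,X\rangle Z_{\mathcal E}\big),\qquad X,Z\in TM,\ Y\in\mathcal D. \tag{2.2}$$

**Lemma 2.1.** *On the open set $A=\{x\in M:b(x)\neq0\}$ we have*
$$(\nabla_XY)_{\mathcal E}=\langle Y,\zeta\rangle X_{\mathcal E},\qquad X\in TM,\ Y\in\Gamma(\mathcal D). \tag{2.3}$$
*On $\operatorname{int}B$ we have $c=0$.*

*Proof.* For a complex vector $X$ put $\sigma_j(X)=g(\nabla_Xe_0,\bar e_j)$. Then $\nabla_Xq_{0\bar j}=\sigma_j(X)$ and $\nabla_Xq_{0\bar0}=\nabla_Xq_{j\bar k}=0$. Differentiating (2.1), we obtain the following components of $\nabla_XR$:
$$
\begin{gathered}
\nabla_XR_{j\bar kl\bar m}=\tfrac12(Xa)(\delta_{jk}\delta_{lm}+\delta_{jm}\delta_{lk}),\qquad
\nabla_XR_{0\bar jk\bar l}=\tfrac b4\big(\sigma_j(X)\delta_{kl}+\sigma_l(X)\delta_{kj}\big),\\
\nabla_XR_{0\bar0k\bar l}=2(X\mu)\delta_{kl},\qquad
\nabla_XR_{0\bar j0\bar l}=0,\qquad
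\nabla_XR_{0\bar00\bar l}=(\tfrac b2+c)\,\sigma_l(X).
\end{gathered}
$$
By the second Bianchi identity, the index of differentiation may be exchanged with any index of the same type. Fix $j$, and let $k\ne j$. Such a $k$ exists because $n\ge3$. For any $l$ we get
$$
\begin{aligned}
\tfrac b2\sigma_j(e_l)&=\nabla_lR_{0\bar jj\bar j}=\nabla_0R_{l\bar jj\bar j}=(e_0a)\,\delta_{jl},\\
\tfrac b2\sigma_j(e_0)&=\nabla_0R_{0\bar jj\bar j}=\nabla_jR_{0\bar j0\bar j}=0,\\
\tfrac b4\sigma_j(\bar e_0)&=\nabla_{\bar0}R_{0\bar kk\bar j}=\nabla_{\bar k}R_{0\bar0k\bar j}=0,\\
\tfrac b4\sigma_j(\bar e_j)&=\nabla_{\bar j}R_{0\bar kk\bar j}=\nabla_{\bar k}R_{0\bar jk\bar j}=0,\\
\tfrac b2\sigma_j(\bar e_k)&=\nabla_{\bar k}R_{0\bar jj\bar j}=\nabla_{\bar j}R_{0\bar kj\bar j}=\tfrac b4\sigma_k(\bar e_j).
\end{aligned}\tag{2.4}
$$
The last line, used again with $j$ and $k$ exchanged, gives $b\,\sigma_j(\bar e_k)=0$. Thus on $A$ we have $\sigma_j(X)=\lambda\,g(X,\bar e_j)$ for all $X$ and $j$, where $\lambda=2(e_0a)/b$. In real terms, $(\nabla_XY)_{\mathcal E}=\ell(Y)X_{\mathcal E}$ for a complex linear form $\ell$ on $\mathcal D$. By (1.1), $\operatorname{Re}\ell=g(\cdot,\zeta)$. Hence $\ell=\langle\cdot,\zeta\rangle$, which proves (2.3).

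On $\operatorname{int}B$ the first line of (2.4) gives $e_0a=0$, and so $e_0\mu=0$. Therefore
$$c\,\sigma_j(e_j)=\nabla_jR_{0\bar00\bar j}=\nabla_0R_{0\bar0j\bar j}=0.$$
Since $\sum_j\sigma_j(e_j)=\operatorname{div}_{\mathcal E}e_0\neq0$ on $U$, we get $c=0$. $\diamondsuit$

**Lemma 2.2.** *On $A$ we have*
$$\nabla_X\zeta=|\zeta|^2X-2g(X,\zeta)\zeta-\mu X_{\mathcal D}. \tag{2.5}$$

*Proof.* Let $X,Z$ be commuting vector fields and let $Y\in\Gamma(\mathcal D)$. By (2.3),
$$\nabla_ZY=(\nabla_ZY)_{\mathcal D}+\langle Y,\zeta\rangle(Z-Z_{\mathcal D}).$$
We differentiate this and apply (2.3) to the sections $(\nabla_ZY)_{\mathcal D}$ and $Z_{\mathcal D}$:
$$
\begin{aligned}
(\nabla_X\nabla_ZY)_{\mathcal E}={}&\langle\nabla_ZY,\zeta\rangle X_{\mathcal E}+\langle\nabla_XY,\zeta\rangle Z_{\mathcal E}+\langle Y,\zeta\rangle(\nabla_XZ)_{\mathcal E}\\
&+\langle Y,\nabla_X\zeta\rangle Z_{\mathcal E}-\langle Y,\zeta\rangle\langle Z,\zeta\rangle X_{\mathcal E}.
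\end{aligned}
$$
The first line on the right is symmetric in $X$ and $Z$. Skew-symmetrizing and comparing with (2.2), we find
$$\psi(X)Z_{\mathcal E}=\psi(Z)X_{\mathcal E},\qquad\text{where}\quad\psi(X)=\big\langle Y,\ \nabla_X\zeta+\langle\zeta,X\rangle\zeta+\mu X\big\rangle .$$
This identity is tensorial. As $\mathcal E$ has complex rank at least 2, for each $X$ we can take $Z\in\mathcal E$ outside $\mathbb CX_{\mathcal E}$. Hence $\psi=0$, that is,
$$(\nabla_X\zeta)_{\mathcal D}=-\langle\zeta,X\rangle\zeta-\mu X_{\mathcal D}.$$
Since $\mathcal D$ has complex rank 1,
$$\langle\zeta,X\rangle\zeta=2g(X,\zeta)\zeta-\langle X,\zeta\rangle\zeta=2g(X,\zeta)\zeta-|\zeta|^2X_{\mathcal D}.$$
Finally, $(\nabla_X\zeta)_{\mathcal E}=|\zeta|^2X_{\mathcal E}$ by (2.3). Adding the two components gives (2.5). $\diamondsuit$

## 3. A Killing vector field on $M$

**Theorem 3.1.** *Let $(M,g,J)$ be a QCH Kähler manifold of dimension $2n\ge6$ with $U\ne\emptyset$, $\operatorname{int}B=\emptyset$ and $H^1(M,\mathbb R)=0$. Then $\zeta=\nabla\ln r$ for a nonconstant smooth function $r>0$. If $V=r\nabla r$, then $JV$ is a Killing field. The equations (2.3) and*
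$$\nabla_XV=|\nabla r|^2X-\mu r^2X_{\mathcal D} \tag{3.1}$$
*hold on all of $M$. Every component $N$ of the critical set of $r$ is a closed, totally geodesic complex hypersurface with $TN=\mathcal E|_N$, and $\mu$ has no zeros on $N$.*

*Proof.* Let $W=M\setminus\overline A$. The open set $W\cap U$ lies in $B$, so it is empty. Thus $\zeta=0$ on the open set $W$, while (2.5) holds on $\overline A$ by continuity. On both sets $\nabla\zeta$ is symmetric. So the 1-form $g(\zeta,\cdot)$ is closed on $M$, and we may write it as $d\ln r$. The function $r$ is nonconstant because $U\ne\emptyset$.

Now $V=r^2\zeta$. By (2.5), equation (3.1) holds on $\overline A$, and $\nabla V=0$ on $W$. Hence $\nabla V$ is everywhere symmetric and commutes with $J$. It follows that $\nabla(JV)=J\nabla V$ is skew-symmetric, so $JV$ is a nonzero Killing field. By (C) it cannot vanish on a nonempty open set. Therefore $W=\emptyset$, and (2.3) and (3.1) hold on $\overline A=M$.

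At a zero of $V$, equation (3.1) reads $\nabla_XV=-\mu r^2X_{\mathcal D}$. By (C) we have $\mu\ne0$ there, and so $\ker\nabla(JV)=\mathcal E$. The last assertion now follows from (C). $\diamondsuit$

## 4. Metrics of Calabi type

We recall the metrics which occur in the classification ([C], [Ber]), in the notation of [J-1]. Let $(N,h)$ be a compact Kähler manifold with Kähler form $\Omega_N$. Let $\mathcal L$ be a Hermitian holomorphic line bundle over $N$, with unit circle bundle $p:P\to N$. Denote by $\xi$ the generator of the action $v\mapsto e^{i\varphi}v$ on $P$. Let $\theta$ be the form of the Chern connection, with $\theta(\xi)=1$, and let $X^*$ be the horizontal lift of $X\in TN$. We require that
$$d\theta=s\,p^*\Omega_N\quad\text{for a constant } s>0. \tag{4.1}$$
Let $L>0$, and let $r$ be a smooth positive function of a real variable such that
$$
\begin{gathered}
r(-t)=r(t),\qquad r(L+t)=r(L-t),\qquad r'>0\ \text{ on }(0,L),\\
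2r(0)r''(0)=s,\qquad 2r(L)r''(L)=-s.
\end{gathered}\tag{4.2}
$$
On $(0,L)\times P$ consider the metric
$$dt^2+f(t)^2\theta^2+r(t)^2p^*h,\qquad f=\frac{2rr'}s, \tag{4.3}$$
and the almost complex structure
$$J(f\partial_t)=\xi,\qquad JX^*=(JX)^*. \tag{4.4}$$

Let $\widehat M=P\times_{S^1}\mathbb{CP}^1=\mathbb P(\mathcal L\oplus\mathcal O)$ be the total space of $\mathcal L$ with a section at infinity added. Since $f$ is smooth and vanishes at $0$ and $L$, the function $\varrho(t)=\exp\int_{L/2}^tdu/f(u)$ extends to a homeomorphism $[0,L]\to[0,\infty]$. Thus
$$G:[0,L]\times P\to\widehat M,\qquad G(t,v)=\varrho(t)\,v, \tag{4.5}$$
is a continuous surjection. It collapses each of the circles $\{0\}\times P_x$ and $\{L\}\times P_x$, $x\in N$, to a point and makes no other identifications.

On $(0,L)\times P$, the map $G$ sends $f\partial_t$ and $\xi$ to the radial and rotational fields of $\mathcal L$, and it preserves horizontal lifts. The horizontal spaces of the Chern connection are complex. Hence $G$ identifies $(0,L)\times P$, with the structure (4.4), biholomorphically with the complement of the zero and infinity sections in $\widehat M$.

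A Kähler metric on $\widehat M$ which equals (4.3) on this dense set will be called a *metric of Calabi type*.

## 5. Jacobi fields along normal geodesics

In this section $M$ is compact and satisfies the assumptions of Theorem 3.1. Let $N$ be a component of the critical set of $r$ on which $r$ attains its minimum. Give $N$ the metric $h=r^{-2}g|_{TN}$, a constant multiple of the induced one.

The normal bundle $\mathcal L=\mathcal D|_N$ is a Hermitian holomorphic line bundle. Its Chern connection is the normal connection, which is the restriction of $\nabla$ because $N$ is totally geodesic. Let $P,p,\xi,\theta$ be the objects attached to $\mathcal L$ in Section 4, and define
$$F:\mathbb R\times P\to M,\qquad F(t,v)=\gamma_v(t)=\exp(tv).$$
A shortest geodesic from $N$ to any point is normal to $N$, so $F$ is onto.

**Lemma 5.1.** *The function $r(t)=r(\gamma_v(t))$ does not depend on $v\in P$. It is even, and $s:=2r(0)r''(0)>0$. Put $f=2rr'/s$. Then at $(t,v)$ we have*
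$$dF(\partial_t)=\dot\gamma_v,\qquad dF(\xi)=f(t)\,J\dot\gamma_v,\qquad dF(X^*)=\frac{r(t)}{r(0)}\,X(t), \tag{5.1}$$
*where $X(t)$ is the parallel translate of $X\in T_{p(v)}N$ along $\gamma_v$. The vectors $\dot\gamma_v,J\dot\gamma_v$ span $\mathcal D$, the tensor $F^*g$ is given by (4.3), and (4.1) holds.*

*Proof.* By (2.3), $\nabla_XY\in\mathcal D$ for $X,Y\in\Gamma(\mathcal D)$. So $\mathcal D$ is integrable with totally geodesic leaves, and $\gamma=\gamma_v$ stays tangent to $\mathcal D$. The parallel fields $\dot\gamma,J\dot\gamma$ span $\mathcal D$ along $\gamma$, and hence $X(t)\in\mathcal E$.

Write $r_v=r\circ\gamma$. The field $V$ vanishes at $\gamma(0)$, and by (3.1) its derivative along $\gamma$ is a real multiple of $\dot\gamma$. So $V$ is itself a real multiple of $\dot\gamma$, and $V=r_vr_v'\dot\gamma$. Substituting this in (3.1), we get
$$\nabla r=r_v'\,\dot\gamma,\qquad r_v''=-\mu\, r_v. \tag{5.2}$$

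For $w\in T_vP$, the field $C_w(t)=dF_{(t,v)}(w)$ is the Jacobi field along $\gamma$ with
$$C_w(0)=p_*w,\qquad C_w'(0)=\theta(w)Jv. \tag{5.3}$$
Both vectors are orthogonal to $v$, so $C_w\perp\dot\gamma$ for all $t$. By (5.2), $dr(C_w)=0$. Since $P$ is connected, $r_v$ does not depend on $v$. It is even because $\gamma_v(-t)=\gamma_{-v}(t)$. Moreover $r''(0)=-\mu r(0)\ne0$ and $r(0)$ is the minimum, so $s>0$.

The field $fJ\dot\gamma=\frac2sJV$ is a Jacobi field by (C), and $f(0)=0$, $f'(0)=1$. By (5.3) it equals $C_\xi$.

By (2.2), the symmetric operator $R(\cdot,\dot\gamma)\dot\gamma$ preserves $\mathcal D$. It therefore preserves $\mathcal E$, where by (2.2) it is multiplication by $\mu$. So (5.2) shows that $r(t)X(t)/r(0)$ is a Jacobi field. Its initial value is $X$ and its initial derivative is $0$, so it equals $C_{X^*}$. This proves (5.1).

From (5.1) we see that $F^*g$ is (4.3) and that $F^*\Omega=f\,dt\wedge\theta+r^2p^*\Omega_N$. Finally,
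$$0=dF^*\Omega=f\,dt\wedge(s\,p^*\Omega_N-d\theta),$$
which gives (4.1). $\diamondsuit$

**Lemma 5.2.** *The function $r'$ has a least positive zero $L$, and $r$ satisfies (4.2). The restriction of $F$ to $[0,L]\times P$ is onto $M$. It collapses each of the circles $\{0\}\times P_x$ and $\{L\}\times P_x$ to a point and makes no other identifications.*

*Proof.* Since $F$ is onto and $M$ is compact, the nonconstant even function $r(t)$ attains its maximum at some $t>0$. As $r''(0)>0$, there is a least positive zero $L$ of $r'$, and $r'>0$ on $(0,L)$.

Fix $v\in P_x$ and write $\gamma^\varphi=\gamma_{e^{i\varphi}v}$. By (5.1),
$$\partial_\varphi\gamma^\varphi(t)=f(t)\,J\dot\gamma^\varphi(t).$$
Since $f(L)=0$, all the geodesics $\gamma^\varphi$ reach the same point $y$ at time $L$. Differentiating covariantly in $t$ at $t=L$, we obtain the equation $\frac d{d\varphi}\dot\gamma^\varphi(L)=f'(L)J\dot\gamma^\varphi(L)$ in the plane $\mathcal D_y$. Hence
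$$\dot\gamma^\varphi(L)=e^{if'(L)\varphi}\,\dot\gamma_v(L). \tag{5.4}$$
A geodesic is determined by its velocity at time $L$. So $e^{i\varphi}\mapsto e^{if'(L)\varphi}$ is a well defined, injective map of the circle, which forces $f'(L)=\pm1$. Since $f>0$ on $(0,L)$, we get $f'(L)=-1$, that is, $2r(L)r''(L)=-s$.

Taking $\varphi=\pi$ in (5.4) gives $F(L+t,v)=F(L-t,-v)$. Hence $r(L+t)=r(L-t)$, and (4.2) is proved. Together with $F(-t,v)=F(t,-v)$, the same identity shows that $F([0,L]\times P)=F(\mathbb R\times P)=M$.

Suppose now that $F(t,v)=F(t_1,v_1)$ with $t,t_1\in[0,L]$. Then $t=t_1$, because $r$ is strictly increasing on $[0,L]$. If $t=0$, then $p(v_1)=p(v)$. If $0<t<L$, then by (5.2) both geodesics have velocity $\nabla r/r'(t)$ at time $t$, so $v_1=v$. If $t=L$, then the vectors (5.4) fill the unit circle of $\mathcal D_y$, so one of them equals $\dot\gamma_{v_1}(L)$. Thus $v_1=e^{i\varphi}v$ for some $\varphi$. $\diamondsuit$

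## 6. The classification

**Theorem 6.1.** *Let $(M,g,J)$ be a compact, simply connected QCH Kähler manifold of dimension $2n\ge6$, with $\kappa\not\equiv0$ and $\operatorname{int}B=\emptyset$. Then, for some integer $k\ge1$, it is holomorphically isometric to the $\mathbb{CP}^1$-bundle $\mathbb P(\mathcal O(-k)\oplus\mathcal O)$ over $\mathbb{CP}^{n-1}$ with a metric of Calabi type*
$$dt^2+\Big(\frac{2rr'}s\Big)^2\theta^2+r^2p^*h,\qquad s=\frac{2k}n .$$
*Here $h$ is the Fubini–Study metric of scalar curvature $4(n-1)$, the form $\theta$ satisfies (4.1), and $r$ satisfies (4.2). The leaves of $\mathcal D$ are the fibres of the bundle.*

*Proof.* By Lemmas 5.1 and 5.2, the data $N,h,\mathcal L,r$ of Section 5 satisfy (4.1) and (4.2). The maps $G$ and $F$ are continuous surjections from the compact space $[0,L]\times P$ onto $\widehat M$ and $M$, and they make the same identifications. Hence $F=\Phi\circ G$ for a homeomorphism $\Phi:\widehat M\to M$.

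By (5.1), $dF$ is complex linear for the structure (4.4). So $\Phi$ is holomorphic outside the zero and infinity sections, and by (D) it is biholomorphic. By Lemma 5.1, $\Phi^*g$ is a metric of Calabi type, and $\Phi$ maps the fibres onto the leaves of $\mathcal D$.

The manifold $N$ is a retract of $\widehat M$, so it is simply connected. It is totally geodesic in $M$ and $TN=\mathcal E|_N$. By (0.1), the holomorphic sectional curvature of $g|_{TN}$ at $x$ is therefore $a(x)$. Since $n-1\ge2$, (B) shows that $(N,h)$ is $\mathbb{CP}^{n-1}$ with a multiple of the Fubini–Study metric.

The function $r$ in Theorem 3.1 may be multiplied by any positive constant. We choose this constant so that $h=r^{-2}g|_{TN}$ has scalar curvature $4(n-1)$. The Ricci form of $h$ is then $2\Omega_N$. It represents $2\pi c_1(N)=2\pi n\alpha$, where $\alpha=c_1(\mathcal O(1))$. By (4.1),
$$c_1(\mathcal L)=-\frac s{2\pi}[\Omega_N]=-\frac{sn}2\,\alpha .$$
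Thus $k=sn/2$ is a positive integer and $\mathcal L=\mathcal O(-k)$. $\diamondsuit$

**Theorem 6.2.** *Let $(M,g,J)$ be a compact, simply connected QCH Kähler manifold of dimension $2n\ge6$, with $g$ real analytic and $\kappa\not\equiv0$. Then either the conclusion of Theorem 6.1 holds with $r\in C^\omega(\mathbb R)$, or $M$ is $\mathbb{CP}^n$ with a multiple of the Fubini–Study metric.*

*Proof.* The tensor $J$ is parallel, hence analytic. If $\operatorname{int}B=\emptyset$, then Theorem 6.1 applies. Jacobi fields of an analytic metric are analytic, so $f$ is analytic by (5.1). Since $(r^2)'=sf$ and $r>0$, the function $r$ is analytic as well.

If $\operatorname{int}B\ne\emptyset$, then $b=c=0$ on some ball, by Lemma 2.1. By (B), we have $R(X,JX,JX,X)=a_0|X|^4$ over this ball, with $a_0$ constant. Both sides are analytic functions on $TM$, so they agree everywhere. By (B), $M$ is $\mathbb{CP}^n$ with a multiple of the Fubini–Study metric. $\diamondsuit$

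*Remark.* In Theorem 6.1, simple connectivity served only to make $g(\zeta,\cdot)$ exact and to identify $N$ and $\mathcal L$. For the first purpose compactness is enough. Indeed, Theorem 3.1 on the universal cover shows that (2.3) holds on $M$ and that $g(\zeta,\cdot)$ is closed. Thus $\mathcal D$ is a holomorphic, homothetic foliation with Lee form $2g(\zeta,\cdot)$. On a compact Kähler manifold the Lee form of such a foliation is exact ([N-O], Corollary 2.18). The proof above then shows that every compact QCH Kähler manifold with $2n\ge6$, $\kappa\not\equiv0$ and $\operatorname{int}B=\emptyset$ is a bundle $\mathbb P(\mathcal L\oplus\mathcal O)$, with a metric of Calabi type, over a compact Kähler manifold of constant holomorphic sectional curvature.
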